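# Exact Computation of Optimal Commitments in Infinite-Horizon Turn-Based Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader commits to a correlated, history-dependent strategy in a two-player turn-based stochastic game, and a follower best-responds. Exact polynomial-time algorithms for this problem were known for a finite horizon. We settle the infinite-horizon case for discounted, mean-payoff and parity objectives: an optimal commitment can be computed exactly, in polynomial time, from the solution of one zero-sum game. The problem is therefore equivalent to solving simple stochastic games. It is strongly polynomial for every fixed discount factor. We also obtain an exact polynomial-time algorithm for infinite-horizon planning with participation constraints.

## 1 Introduction

A player who can commit to a strategy can influence her opponent through promises as well as threats. An employer, for example, may promise future raises to keep a worker who would otherwise leave. In a long relationship such promises accumulate, so the best commitment depends on the history of play. When the relationship has no last round, it is not evident that the best commitment has a short description.

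Bošanský, Brânzei, Hansen, Miltersen and Sørensen [5] formalized commitment with recommendations as the *Stackelberg extensive-form correlated equilibrium* (SEFCE) and computed it on game trees. Their method has two parts. Deviations are punished with a minmax strategy, which turns the follower's incentives into lower bounds on his continuation payoff. The attainable payoff pairs at each node then form a convex polygon, and each lower bound cuts off one side of a polygon. The polygons are computed from the leaves upwards.

Zhang, Cheng and Conitzer [26, 27] obtained exact algorithms on acyclic graphs by evaluating such polygons only at selected points. On a graph with cycles, the polygon of a state depends on itself. For this case, [26] gives an approximation, in the setting where the follower's only decision is whether to quit. The following question remained.

> *Can an optimal commitment in an infinite-horizon turn-based stochastic game be computed exactly and efficiently?*

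### 1.1 Our Results

We distinguish instances in three ways.

- *Model.* In a *game*, each player controls some of the states. In *planning*, the leader controls all states, but must keep the follower's continuation payoff above given floors.
- *Graph.* The states form a tree, an acyclic graph, or an arbitrary graph. Transitions may be random.
- *Payoff.* Payoffs are total or discounted rewards, long-run averages, or parity conditions.

**Table 1.** Earlier and new (\*) results. SSG stands for simple stochastic games.

| | Model | Graph | Payoff | Result | Source |
|---|---|---|---|---|---|
| 1. | game | tree | total | exact, polynomial | [5] |
| 2. | both | acyclic | total | exact, polynomial | [26, 27] |
| 3. | planning | any | discounted | additive error ε | [26] |
| 4.\* | planning | any | discounted | exact, polynomial | Theorem 1 |
| 5.\* | planning | any | mean payoff, parity | exact, polynomial | Theorem 2 |
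| 6.\* | game | any | discounted, mean payoff, parity | exact, equivalent to SSG | Theorem 3 |
| 7.\* | both | any | fixed discount factor | exact, strongly polynomial | Theorem 4 |
| 8.\* | both | acyclic | total | exact, strongly polynomial | Theorem 4 |

First, we solve discounted planning exactly, with the discount factor given in binary. We keep the cuts of [5], but order them by the slope of the polygon at the cut instead of by position in the graph. In this order, each cut depends only on earlier cuts, even when the graph has cycles. With $m$ floors, the resulting strategy has at most $m+1$ memory states, which is optimal.

Second, we extend the method to mean-payoff and parity objectives.

Third, we show that optimal commitment in games is exactly as hard as the zero-sum problem. A polynomial-time algorithm for row 6 exists if and only if one exists for simple stochastic games [7].

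### 1.2 Related Work

Without correlation, optimal commitment is NP-hard on trees with chance nodes [14]. Letchford et al. [15] studied commitment in stochastic games. They proved hardness for restricted classes of strategies and gave an approximation algorithm for correlated, history-dependent ones. Gan and Majumdar [9] approximate optimal correlated equilibria of infinite-horizon games, allowing small violations of the incentive constraints. Planning with participation constraints was introduced in [25].

The closest algorithms are those of [26, 27]. They store only the points at which the polygons are cut, and find them in reverse topological order by searching over weighted sums of the two payoffs. We use the same points.

The form of our strategies has precedents in economics. Under one-sided commitment, the weight placed on the agent's payoff rises when his constraint binds and is otherwise constant [13, 18]. In the textbook insurance model the states are ordered by income, and the contract is computed from the top state down [17]. Abreu, Brooks and Sannikov [1] use a related structure, stationary play until a constraint binds, to compute subgame-perfect payoffs. These works give no polynomial bound for our problem. Our contribution is to find the order in an arbitrary controlled process, to resolve ties while keeping every constraint, and to bound the size of the numbers.

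We also borrow several devices:

- Processing the largest index first resembles the Gittins index algorithm of [24].
- Randomizing in a single state is familiar from Markov decision processes with one constraint [4].
- Grouping recurrent sets by punishment level follows work on deterministic mean-payoff games [11, 23].
- The strongly polynomial bound uses Megiddo's parametric search [19].

## 2 Preliminaries

Input numbers are rational and written in binary. Player 1 is the leader and player 2 is the follower. Inequalities between vectors are coordinatewise.

**Definition 1 (Process).** A *process* $M$ consists of:

- a finite set $S$ of states, and disjoint nonempty finite action sets $A(s)$ with union $A$;
- transition probabilities $P(a,s')\ge 0$ with $\sum_{s'}P(a,s')\le 1$, where play stops with the remaining probability;
- rewards $r_1(a),r_2(a)$;
- a *floor* $b(s)\in\mathbb Q\cup\{-\infty\}$ for each state.

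A *strategy* maps each history $s_0a_0\dots s_t$ to a distribution on $A(s_t)$. A *policy* is a strategy that depends only on $s_t$. A policy is *proper* if play stops almost surely from every state. Equivalently, under that policy a stop is reachable from every state.

A process is *transient* if all pure policies are proper. In that case there is $\xi>0$ such that, under any strategy, play stops within $|S|$ steps with probability at least $\xi$.

We consider three definitions of the payoff $U_i$ of a play.

- *Total reward.* The process is transient and $U_i=\sum_t r_i(a_t)$. This covers acyclic processes. It also covers discounting by $\gamma<1$, by multiplying all transition probabilities by $\gamma$.
- *Mean payoff.* Play never stops and $U_i=\liminf_T \frac1T\sum_{t<T}r_i(a_t)$.
- *Parity.* Play never stops, and states have integer priorities $p_i(s)$. We set $U_i=1$ if the largest $p_i$-value seen infinitely often is even, and $U_i=0$ otherwise.

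Let $u_i(\pi,s)$ be the expectation of $U_i$ under strategy $\pi$ from state $s$.

**Definition 2 (Feasibility).** A strategy is *feasible from $s$* if, after every history of positive probability, ending in some state $s'$, its continuation $\pi'$ satisfies $u_2(\pi',s')\ge b(s')$. The *planning problem* is to maximize $u_1(\pi,s_0)$ over the strategies feasible from a given state $s_0$.

Planning with participation constraints is the case $b\equiv0$.

Call a state *viable* if some strategy is feasible from it. Call an action of a viable state *viable* if all its possible successors are viable. Continuations of feasible strategies are feasible, so feasible strategies use only viable states and actions.

**Example 1.** Play alternates between states $h$ and $d$, starting at $h$, with discount factor $1/2$. At $h$ the leader chooses *keep*, with rewards $(2,0)$, or *pay*, with rewards $(0,4)$. The only action at $d$ has rewards $(0,-1)$. The only finite floor is $b(d)=0$.

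A policy that pays with probability $q$ gives the follower $\frac43(2q-1)$ at $d$. The best feasible policy thus has $q=1/2$ and earns the leader $4/3$. An optimal strategy plays *keep* until $d$ is first visited and uses $q=1/2$ from then on. It earns $7/3$. Our algorithm finds it by computing the payoffs $(2/3,0)$ at $d$, and then treating $d$ as a leaf with those payoffs.

**Definition 3 (SEFCE).** A *turn-based game* $G$ is a process without floors, with an initial state and a partition $S=S_1\cup S_2$. A *commitment* specifies, after each history, a distribution on the actions of the current state. In $S_1$ the drawn action is played. In $S_2$ it is recommended to the follower, who may then play any action. Histories record states, actions and recommendations, and both players see them.

A commitment is *obedient* if following all recommendations maximizes the follower's expected payoff. An *SEFCE* is an obedient commitment that maximizes the leader's expected payoff when the follower obeys.

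Let $\mu(s)$ be the value of the zero-sum game in which the follower maximizes $U_2$ and the leader minimizes it. For each kind of payoff, both players have pure stationary strategies that are optimal from every state [22, 16, 8]. Let $\sigma^m$ be such a strategy for the leader.

We turn $G$ into a process $M(G)$ by splitting each round into two steps. Action $a\in A(s)$ leads to a new state $\langle a\rangle$, whose only action has the rewards and transitions of $a$. The first step has reward $0$ for total reward, and reward $r_i(a)$ for mean payoff. For parity, $\langle a\rangle$ has the priorities of $s$. We set $b(\langle a\rangle)=\mu(s)$ if $s\in S_2$. All other floors are $-\infty$.

The next lemma is the punishment argument of [5].

**Lemma 1.** *The play induced by an obedient commitment is a feasible strategy of $M(G)$. Conversely, a feasible strategy becomes an obedient commitment with the same payoffs if the leader switches to $\sigma^m$ at the first disobedience.*

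*Proof.* Suppose that a history of positive probability ends with a recommendation at $s$ and leaves the follower less than $\mu(s)$. He then gains by switching there to his optimal zero-sum strategy. This proves the first claim.

For the converse, couple any follower strategy with obedient play up to the first disobedience. Suppose this occurs after a given history, at $s\in S_2$. The deviating follower faces $\sigma^m$ from $s$ onwards, so he expects at most $\mu(s)$. The obedient follower expects at least $\mu(s)$, by feasibility. On plays without disobedience the payoffs coincide. Summing over histories completes the proof. ∎

It remains to solve the planning problem. We do so through auxiliary processes of the following kind.

An *exit* is an action that stops play with probability one. A process is *regular* if it has a proper policy and at least one of the following holds:

- it is transient;
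- every action other than an exit has zero rewards and never stops play.

For a proper policy $\sigma$, let $x_i^\sigma=(I-P_\sigma)^{-1}r_{i,\sigma}$ be the vector of expected total rewards. For a reward $r=\alpha r_1+\beta r_2$, consider the inequalities

$$v(s)\ \ge\ r(a)+\sum_{s'}P(a,s')\,v(s')\qquad (s\in S,\ a\in A(s)).\tag{1}$$

The following facts are standard. Appendix B gives a proof.

**Lemma 2.** *In a regular process the following hold, and the vectors and policies mentioned are computable in polynomial time.*

*(a) Every solution $v$ of (1) satisfies $v\ge \alpha x_1^\sigma+\beta x_2^\sigma$ for every proper $\sigma$. Equality holds exactly when $\sigma$ uses only actions at which (1) is tight. There is a least solution, and a pure proper policy attains it.*

*(b) Let $V(\lambda)$ be the least solution for $r=r_1+\lambda r_2$. Call a proper policy $\lambda$-optimal if it attains $V(\lambda)$. Each coordinate $V_s$ is the maximum of finitely many affine functions of $\lambda$. There are pure $\lambda$-optimal policies $\sigma^-$ and $\sigma^+$ such that $x_2^{\sigma^-}$ and $x_2^{\sigma^+}$ are the left and right derivatives of $V$ at $\lambda$. Every $\lambda$-optimal $\sigma$ has $x_2^\sigma\le x_2^{\sigma^+}$.*

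## 3 Computing Exact Strategies with Discounting

**Theorem 1.** *Given a transient process with $m$ finite floors, one can decide in polynomial time whether a feasible strategy exists and, if so, compute an optimal one together with its exact value. The strategy has at most $m+1$ memory states, updated deterministically. In each memory state it follows a policy that randomizes in at most one state, between two actions.*

The proof uses two lemmas. The first gives upper bounds. Fix $\alpha,\beta\ge0$. We say that a vector $v$ *bounds* state $s$ if $\alpha u_1(\pi,s)+\beta u_2(\pi,s)\le v(s)$ for every $\pi$ feasible from $s$.

**Lemma 3.** *Let $F$ be a set of states of a transient process. Suppose that $v$ bounds every state of $F$ and satisfies (1) for all viable actions of states outside $F$. Then $v$ bounds every viable state.*

*Proof.* Run a feasible strategy until it stops or reaches $F$. Consider the weighted reward collected so far plus $v$ of the current state, taking $v=0$ after a stop. By (1) this is a supermartingale. The duration has geometric tails, so optional stopping applies. If play reaches $f\in F$, the continuation is feasible, and its weighted payoff is at most $v(f)$. ∎

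The second lemma locates one cut. In a regular process, call $\lambda\ge0$ *good* if some $\lambda$-optimal policy $\sigma$ satisfies $x_2^\sigma\ge b$. By Lemma 2(b), this means that the right derivative of $V$ at $\lambda$ is at least $b$. That derivative is a nondecreasing, right-continuous step function. So the good weights, if there are any, form an interval $[\lambda^*,\infty)$.

**Lemma 4.** *Suppose that $\lambda^*>0$ is given. One can find in polynomial time a $\lambda^*$-optimal policy $\sigma$ and a state $f$ such that*

$$x_2^\sigma\ge b\qquad\text{and}\qquad x_2^\sigma(f)=b(f).$$

*The state $f$ is not one whose only action is an exit. The policy randomizes in at most one state, between two actions. The bit length of its probabilities is polynomial in $|S|$ and the largest bit length of an entry of $P$, $r_2$ or $b$, regardless of $r_1$.*

*Proof.* Take $\sigma^+$ and $\sigma^-$ at $\lambda^*$. We have $x_2^{\sigma^+}\ge b$. Weights slightly below $\lambda^*$ are not good, so $x_2^{\sigma^-}\not\ge b$.

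Order the states $w_1,\dots,w_n$ by increasing distance to a stop under $\sigma^-$. Let $\tau_j$ follow $\sigma^-$ on $w_1,\dots,w_j$ and $\sigma^+$ elsewhere. Under $\tau_j$, a stop is reachable from each of $w_1,\dots,w_j$. From any other state, a path of $\sigma^+$ leads to a stop or to one of these states. Hence every $\tau_j$ is proper.

Choose the first $j$ with $x_2^{\tau_j}\not\ge b$. Put $\tau=\tau_{j-1}$ and $w=w_j$. The two policies differ only at $w$, where $\tau$ plays $a$ and $\tau_j$ plays $a'\ne a$. For $q\in[0,1]$, let $\tau^q$ play $a'$ at $w$ with probability $q$, and otherwise follow $\tau$. This policy is proper and uses only tight actions, so it is $\lambda^*$-optimal.

Write $x^q=x_2^{\tau^q}$ and $\Delta=P(a',\cdot)-P(a,\cdot)$. Let $g=(I-P_\tau)^{-1}e_w\ge0$, so that $g(s)$ is the expected number of visits to $w$ from $s$ under $\tau$. The linear systems for $x^q$ and $x^0$ differ only in row $w$. Therefore

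$$x^q=x^0+\theta(q)\,g,\qquad\text{where}\quad \theta(q)=q\,\big(r_2(a')-r_2(a)+\Delta\cdot x^q\big).\tag{2}$$

The function $\theta$ is continuous and $\theta(0)=0$. Define

$$\theta^*=\max\Big\{\frac{b(s)-x^0(s)}{g(s)}\ :\ g(s)>0,\ b(s)>-\infty\Big\},$$

and let $f$ attain the maximum. Since $x^0\ge b$ and $x^1\not\ge b$, the set is nonempty and $\theta(1)<\theta^*\le0$.

Hence some $q\in[0,1]$ has $\theta(q)=\theta^*$. If $\theta^*=0$, take $q=0$. Otherwise (2) gives

$$q=\frac{\theta^*}{r_2(a')-r_2(a)+\Delta\cdot(x^0+\theta^*g)}.$$

The policy $\sigma=\tau^q$ meets every floor, with equality at $f$. As $g(f)>0$, the state $f$ either is $w$, which has two actions, or can reach $w$. Finally, the formulas for $x^0$, $g$, $\theta^*$ and $q$ do not involve $r_1$. ∎

*Proof of Theorem 1.* The algorithm removes unusable states, finds the cuts one at a time, and assembles the strategy.

**Pruning.** Deleting a state also deletes every action that may lead to it. Apply the following rules until neither applies.

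1. Delete a state from which no stop is reachable. This includes states with no actions left.
2. If rule 1 does not apply, the current process is regular, because the uniformly random policy is proper. Compute the least solution $v$ of (1) for $r=r_2$, and delete a state with $v(s)<b(s)$.

No viable state or action is ever deleted. Indeed, suppose all of them are still present. A feasible strategy stops almost surely, so rule 1 spares viable states. Lemma 3 with $F=\emptyset$ and $(\alpha,\beta)=(0,1)$ shows that rule 2 spares them too.

If $s_0$ is deleted, report infeasibility. Otherwise let $M_1$ be the remaining process. For large $\lambda$, the slope of $V_s$ in $M_1$ is the largest follower value at $s$, which is at least $b(s)$. So $M_1$ has a good weight.

**Freezing pass.** For $k=1,2,\dots$, compute the least good weight $\lambda_k$ of $M_k$.

- If $\lambda_k=0$, let $\sigma_k$ be the policy $\sigma^+$ at $0$, set $K=k$, and finish.
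- Otherwise obtain $\sigma_k$ and $f_k$ from Lemma 4, and put $c_k=x_1^{\sigma_k}(f_k)$. Form $M_{k+1}$ by *freezing* $f_k$: replace its actions by a single exit with rewards $(c_k,b(f_k))$.

Values of $\sigma_k$ are taken in $M_k$. We write $V^k$ for the function $V$ of $M_k$.

We check that the pass can continue. Modify $\sigma_k$ to take the new exit at $f_k$. The result is proper, and $M_{k+1}$ is regular. The vectors $x_1^{\sigma_k}$ and $x_2^{\sigma_k}$ still solve the linear systems of the modified policy, so its values are unchanged. The vector $V^k(\lambda_k)=x_1^{\sigma_k}+\lambda_kx_2^{\sigma_k}$ still satisfies (1). By Lemma 2(a), the modified policy is $\lambda_k$-optimal in $M_{k+1}$.

Thus $\lambda_k$ is good for $M_{k+1}$, and

$$\lambda_1\ge\lambda_2\ge\dots\ge\lambda_K=0.\tag{3}$$

By Lemma 4, each round before the last freezes a new state with a finite floor. Hence $K\le m+1$.

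**The strategy.** The leader keeps a counter $k$. Whenever the current state is $f_j$ with $j<k$, she first sets the counter to $j$. She then acts according to the policy indexed by the counter. After the update, the current state is not frozen in the corresponding process, so the action belongs to $M$.

Let $\pi_k$ be this strategy with initial counter $k$. The output is $\pi_K$.

**Correctness.** We first show by induction on $k$ that, for every state $s$ of $M_1$,

$$u_i(\pi_k,s)=x_i^{\sigma_k}(s)\qquad(i=1,2).\tag{4}$$

The strategy $\pi_k$ follows $\sigma_k$ until it meets some $f_j$ with $j<k$, and then continues as $\pi_j$. By induction, that continuation has payoffs $(c_j,b(f_j))$. These are the rewards of the exit at $f_j$ in $M_k$, which proves (4).

Every continuation of $\pi_K$ is some $\pi_k$, and $x_2^{\sigma_k}\ge b$. So $\pi_K$ is feasible.

Next we show by induction on $k$ that every strategy $\pi$ feasible from a state $s$ satisfies

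$$u_1(\pi,s)+\lambda_k u_2(\pi,s)\le V^k_s(\lambda_k).\tag{5}$$

First let $s=f_j$ with $j<k$, and abbreviate $u_i=u_i(\pi,f_j)$. Feasibility gives $u_2\ge b(f_j)$. By (3) and the induction hypothesis for $j$,

$$u_1+\lambda_k\big(u_2-b(f_j)\big)\ \le\ u_1+\lambda_j\big(u_2-b(f_j)\big)\ \le\ V^j_{f_j}(\lambda_j)-\lambda_jb(f_j)\ =\ c_j.$$

Since $V^k_{f_j}(\lambda_k)=c_j+\lambda_kb(f_j)$, this is (5) at $f_j$. Outside $F=\{f_1,\dots,f_{k-1}\}$, the vector $V^k(\lambda_k)$ satisfies (1) for every viable action. Lemma 3 now gives (5) at all viable states.

For $k=K$ we have $\lambda_K=0$. Then (4) and (5) yield $u_1(\pi,s)\le x_1^{\sigma_K}(s)=u_1(\pi_K,s)$, so $\pi_K$ is optimal.

**Complexity analysis.** For each state $s$ with a finite floor, consider the least minimizer of $V_s^k(\lambda)-\lambda b(s)$ over $\lambda\ge0$. It is the first nonnegative weight at which the right derivative of $V^k_s$ is at least $b(s)$. Hence $\lambda_k$ is the largest of these minimizers, or $0$ if there are no finite floors.

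Each minimizer is found by linear programming in the variables $(v,\lambda)$. Minimize $v(s)-\lambda b(s)$ subject to $\lambda\ge0$ and (1) with $r=r_1+\lambda r_2$. Then minimize $\lambda$ among the optimal solutions. Each round therefore takes time polynomial in the size of $M_k$.

It remains to bound that size, since each round uses the output of earlier rounds. Let $L$ be the input length. In every $M_k$, each transition probability, follower reward and finite floor is zero or an input number. Only the leader's rewards $c_j$ are new. By Lemma 4, the size of $\sigma_k$ is therefore bounded by a polynomial in $L$ that does not depend on $k$. Solving the linear system of $\sigma_k$ gives

$$c_k=\eta_{k0}+\sum_{j<k}\eta_{kj}\,c_j,$$

with coefficients whose size obeys a bound of the same kind. So $c_1,\dots,c_{K-1}$ solve one triangular system of polynomial size. By Cramer's rule they have polynomial size. ∎

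The last step depends on having floors for only one player. With floors for both, the optimal value can have exponentially many digits (Proposition 3).

## 4 Computing Exact Strategies without Discounting

Mean-payoff and parity objectives do not depend on any finite prefix of the play. We represent the eventual behavior of a strategy by exits, and reuse the algorithm of Section 3.

**Theorem 2.** *Given a process with mean-payoff or parity objectives, one can decide in polynomial time whether a feasible strategy exists. If so, an optimal one exists, and its exact value and a description of it can be computed in polynomial time.*

An *end component* is a set of states, with a nonempty set of actions at each, that is closed under these actions and strongly connected through them. We use two standard facts [3, §10.6]. Maximal end components are computable in polynomial time. Under any strategy, the states and actions used infinitely often almost surely form an end component.

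Write $U=(U_1,U_2)$.

**Lemma 5.** *There are finite, possibly empty, sets $Z_s\subset\mathbb Q^2$ of points of polynomial size with the following properties.*

*(a) For each $z\in Z_s$, some strategy from $s$ achieves $U\ge z$ almost surely and visits only states with floor at most $z_2$.*

*(b) Under any feasible strategy, almost surely there are a state $s$ visited infinitely often and a point $z\in\operatorname{conv}Z_s$ with $U\le z$.*

*(c) One can test emptiness of $Z_s$, and optimize linear functions over it lexicographically, in polynomial time.*

*Proof.* Fix a feasible strategy. Let $E$ be the end component used infinitely often, and let $s$ have the highest floor in $E$. By feasibility and prefix independence, the conditional expectation of $U_2$ at time $t$ is at least $b(s_t)$. By Lévy's martingale convergence theorem, it tends to $U_2$ almost surely. Thus, almost surely,

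$$U_2\ge b(s).\tag{6}$$

**Parity.** For each state $s$ and each pair $(d_1,d_2)$ of occurring priorities, keep the states $s'$ with $b(s')\le b(s)$, $p_1(s')\le d_1$ and $p_2(s')\le d_2$. Among them, take the maximal end component containing $s$, if there is one. Uniformly random play in it almost surely visits all its states infinitely often, and so yields a fixed $z\in\{0,1\}^2$. Put $z$ in $Z_s$ if $z_2\ge b(s)$.

Properties (a) and (c) are immediate. For (b), let $d_1,d_2$ be the largest priorities in $E$. The resulting component contains $E$ and has the same largest priorities. So $z=U$, and $z\in Z_s$ by (6).

**Mean payoff.** Let $C_s$ be the maximal end component containing $s$ among the states with floor at most $b(s)$. If there is none, put $Z_s=\emptyset$. A *circulation* is a probability vector $y$ on actions such that

$$\sum_{a\in A(s')}y(a)=\sum_{a\in A}y(a)P(a,s')\qquad\text{for all }s'.$$

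Let $Y_s$ be the polytope of circulations supported on $C_s$ with $r_2\cdot y\ge b(s)$. Let $Z_s$ consist of the points $(r_1\cdot y,\,r_2\cdot y)$ for the vertices $y$ of $Y_s$. Linear programming gives (c) and the size bound.

For (b), take a limit point $y$ of the empirical action frequencies. By the strong law for bounded martingale differences, almost surely every such limit point is a circulation. It is supported on $E\subseteq C_s$, and $U_i\le r_i\cdot y$ by the definition of the lower limit. By (6), $y\in Y_s$.

For (a), we use a phase construction as in [6]. Given $y\in Y_s$, let $y^\circ$ be the circulation of uniformly random play in $C_s$, and put $y^j=(1-2^{-j})y+2^{-j}y^\circ$. The policy that chooses actions in proportion to $y^j$ is irreducible on $C_s$ and has limiting frequencies $y^j$.

Choose $N_j\ge1$ so that, from any state of $C_s$ and with probability at least $1-2^{-j}$, the empirical frequencies of this policy are within $2^{-j}$ of $y^j$ at all times from $N_j$ on. In phase $j$, play it for $N_j+jN_{j+1}$ steps. By the Borel–Cantelli lemma, almost surely all but finitely many phases meet their estimate. The first $N_{j+1}$ steps of phase $j+1$ make up at most a $1/j$ fraction of the elapsed time. So the overall frequencies converge to $y$. Play stays in $C_s$, where all floors are at most $b(s)\le r_2\cdot y$. ∎

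*Proof of Theorem 2.* Define a process $\widehat M$ with the states and floors of $M$. It keeps every action of $M$, with zero rewards. At each $s$ it also has an exit with rewards $z$ for every $z\in Z_s$. Run pruning and the freezing pass on $\widehat M$. Viability continues to refer to $M$.

**Upper bounds.** We first prove the analogue of Lemma 3. Suppose that $v$ bounds every state of $F$. Suppose also that, at viable states outside $F$, it satisfies the inequalities (1) of $\widehat M$ for all viable actions and all exits.

Run a feasible strategy of $M$ from $s$, and let $T$ be the time of the first visit to $F$. Then $v(s_{\min(t,T)})$ is a bounded supermartingale. It converges almost surely to a limit $v_\infty$ with $\mathbb E v_\infty\le v(s)$.

- If $T<\infty$, then $v_\infty=v(s_T)$. This is at least the conditional expectation of $\alpha U_1+\beta U_2$ at time $T$, because $v$ bounds $s_T$.
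- If $T=\infty$, then $v_\infty=v(s')$ for every state $s'$ visited infinitely often. Lemma 5(b) and the inequalities for the exits give $v_\infty\ge\alpha U_1+\beta U_2$.

Hence $v$ bounds $s$.

It follows that pruning rule 2 spares viable states. So does rule 1, because by Lemma 5(b) a feasible strategy reaches a state that has an exit. The pruned process is regular, so the freezing pass runs as before. The proof of (5) applies with this analogue in place of Lemma 3. No feasible strategy therefore earns the leader more than $x_1^{\sigma_K}(s_0)$.

**The strategy.** Follow $\pi_K$. When it selects an exit $z$, switch permanently to the strategy of Lemma 5(a). The switch happens almost surely, since each $\sigma_k$ is proper and the counter only decreases. By the induction used for (4), the expected selected point from state $s$ with counter $k$ is $(x_1^{\sigma_k}(s),x_2^{\sigma_k}(s))$. So the leader earns at least $x_1^{\sigma_K}(s_0)$.

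For feasibility, condition on a history ending in $s$ and on the strategy's internal state. Before the switch, the follower expects at least $x_2^{\sigma_k}(s)\ge b(s)$. After it, he expects at least $z_2\ge b(s)$. Averaging over internal states gives the constraint of Definition 2.

**Complexity analysis.** For mean payoff, $Z_s$ may be exponentially large, but it need not be listed.

- Pruning needs only a point that maximizes $z_2$.
- Computing $\sigma^\pm$ at $\lambda$ needs only the maximizers of $z_1+\lambda z_2$ with the largest and the smallest $z_2$.
- In the linear programs for $\lambda_k$, Lemma 5(c) separates the constraints $v(s)\ge z_1+\lambda z_2$. The ellipsoid method therefore solves these programs in polynomial time [10].

The bound on bit lengths is unchanged, because all points of $Z_s$ have polynomial size. The output lists the states $f_k$, the policies $\sigma_k$, and the end component or circulation behind each exit used. For mean payoff, the strategy so described may use unbounded memory after the switch. ∎

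## 5 Computing Exact Strategies in Games

Andersson and Miltersen [2] proved that solving zero-sum turn-based stochastic games with discounted, mean-payoff or parity objectives is polynomial-time Turing equivalent to solving simple stochastic games. This holds for computing values and for computing optimal stationary strategies, with all numbers in binary. Optimal commitment belongs to the same class.

**Theorem 3.** *Every turn-based game with total-reward, mean-payoff or parity objectives has an SEFCE. Given $\mu$ and $\sigma^m$, an SEFCE and its exact value can be computed in polynomial time. For each of discounted, mean-payoff and parity objectives, computing them from the game alone is polynomial-time Turing equivalent to solving simple stochastic games.*

*Proof.* Playing $\sigma^m$ while recommending the follower's optimal zero-sum strategy is obedient. So $M(G)$ has a feasible strategy. Apply Theorem 1 or Theorem 2 to $M(G)$, and then Lemma 1. By [2], an oracle for simple stochastic games supplies $\mu$ and $\sigma^m$. The reverse reduction is Proposition 1. ∎

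A recent preprint [20] gives a deterministic $2^{O(\log^2L)}$-time algorithm, for input length $L$, that finds the states of nonnegative value in a turn-based stochastic mean-payoff game. Shifting rewards and using binary search then gives exact values. Combined with that result, Theorem 3 computes an SEFCE in quasipolynomial time. Nothing else here depends on [20].

**Theorem 4.** *For a process or turn-based game with discount factor $\gamma$, an optimal feasible strategy or an SEFCE can be computed with a number of arithmetic operations polynomial in $|A|$ and $1/(1-\gamma)$, on numbers of polynomial length. For acyclic instances the number of operations is polynomial in $|A|$.*

*Proof.* Strategy iteration solves discounted zero-sum turn-based games in

$$O\Big(\frac{|A|}{1-\gamma}\log\frac{|S|}{1-\gamma}\Big)$$

iterations, and the same bound holds for policy iteration with one player [12]. For acyclic instances we use backward induction instead.

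These methods give $\mu$ and $\sigma^m$. They also solve (1) in every process that we construct. The states $\langle a\rangle$ have one action each and can be substituted away, and a stop can be viewed as a move to an absorbing state with reward zero.

Pruning, Lemma 2(b) and Lemma 4 need only this solver and Gaussian elimination. In particular, two calls decide whether a given weight is good, that is, whether it is at least $\lambda_k$. It remains to find $\lambda_k$ without linear programming.

First test whether $0$ is good. If it is not, run the solver on $r_1+\lambda r_2$ for a symbolic $\lambda$ infinitesimally below $\lambda_k$, as in [19]. Policy values are affine in $\lambda$, so each comparison asks for the sign of an affine function. If the function is not constant, compute its root and test whether the root is at least $\lambda_k$. The answer determines the sign.

The run returns a pure policy $\sigma$ that is optimal on an interval immediately to the left of $\lambda_k$. Substituting $v=x_1^\sigma+\lambda x_2^\sigma$ in (1) gives one linear inequality in $\lambda$ per action. These describe the closed interval on which $\sigma$ is optimal. The vector $x_2^\sigma$ violates a floor, whereas the right derivative of $V^k$ at $\lambda_k$ does not. So the right endpoint of this interval is $\lambda_k$.

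Every tested weight is computed from values of pure policies of $M_k$, and so has polynomial length. ∎

## 6 Discussion

In two-player turn-based stochastic games, the only part of optimal correlated commitment not known to be polynomial is computing the punishment. Once the punishment values are known, polynomially many linear programs suffice. With discounting, the leader needs to remember only the lowest-indexed frozen state visited so far, and whether the follower has disobeyed.

The proofs assume one follower, turn-based moves, a common discount factor, and ties broken in the leader's favor. With simultaneous moves, the follower's deviation payoff depends on the leader's hidden action, so his constraint is no longer a fixed floor. With several followers, the weights are vectors and need not be totally ordered. We also allow history-dependent strategies, so we do not address the question in [5] about memoryless commitments on acyclic graphs.

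## Appendix A: Lower Bounds

**Proposition 1.** *For discounted, mean-payoff or parity objectives, computing the value of an SEFCE is at least as hard as solving simple stochastic games.*

*Proof.* Suppose that $U_1+U_2$ equals a constant $\kappa$. Every obedient commitment gives the follower at least $\mu(s_0)$, and the pair of optimal zero-sum strategies gives him exactly that. So the SEFCE value is $\kappa-\mu(s_0)$.

For discounted games, take $r_1=-r_2$ and apply [2]. For the other two objectives, make the target of a simple stochastic game absorbing. Reaching it and avoiding it are then complementary mean-payoff objectives, and also complementary parity objectives. ∎

**Proposition 2.** *The bound of $m+1$ memory states in Theorem 1 cannot be improved.*

*Proof.* From the initial state, move uniformly at random to one of $t_0,\dots,t_m$, and then to a state $w$, all with zero rewards. The only finite floors are $b(t_j)=j$ for $j\ge1$. At $w$ there are exits $J=0,\dots,m$ with rewards $(-J^2,J)$.

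After $t_j$, a feasible strategy has $\mathbb EJ\ge j$. Hence $\mathbb EJ^2\ge j^2$, with equality exactly when $J=j$ almost surely. An optimal strategy must therefore take $m+1$ different pure actions at $w$, depending on the history. ∎

**Proposition 3.** *Suppose that floors may be imposed on the continuation payoffs of both players. Then there are acyclic processes of size polynomial in $n$ in which the leader's optimal value is a rational number with at least $2^n$ bits.*

*Proof.* We construct states $X_i,Y_i$, positive rationals $x_i,y_i$, and weights $1\le\ell_i<h_i\le2$ with $x_i=2\ell_iy_i$, such that:

- from $X_i$, the payoff pair $(x_i,0)$ is feasible, and every feasible pair satisfies $u_1+\lambda u_2\le x_i$ for $0\le\lambda\le h_i$;
- from $Y_i$, the pair $(0,y_i)$ is feasible, and every feasible pair satisfies $u_1+\lambda u_2\le\lambda y_i$ for $\lambda\ge\ell_i$.

The states $X_0$ and $Y_0$ have single exits, with rewards $(6,0)$ and $(0,3)$. We take $\ell_0=1$ and $h_0=2$.

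State $X_{i+1}$ has the floor $u_2\ge0$ and two actions. One has rewards $(0,-\beta)$ and leads to $X_i$. The other has zero rewards and leads to $Y_i$. Choose $\beta$ so that $h_{i+1}=x_i/(\beta+y_i)$ lies in the middle third of $(\ell_i,h_i)$. Then $\beta>0$, since $x_i\ge2y_i$. At weight $h_{i+1}$, both actions give at most

$$x_{i+1}:=h_{i+1}y_i=\frac{x_iy_i}{\beta+y_i}.$$

The floor extends this bound to smaller weights. A mixture of the two actions attains $(x_{i+1},0)$.

State $Y_{i+1}$ has the floor $u_1\ge0$ and two actions. One has zero rewards, leads to $X_{i+1}$ with probability $1/2$, and otherwise stops. The other has rewards $(-\beta',0)$ and leads to $Y_i$. Choose $\beta'$ so that $\ell_{i+1}=(x_{i+1}/2+\beta')/y_i$ lies in the middle third of $(\ell_i,h_{i+1})$. Then $\beta'>0$, since $x_{i+1}<2y_i$. At weight $\ell_{i+1}$, both actions give at most $x_{i+1}/2=\ell_{i+1}y_{i+1}$, where

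$$y_{i+1}:=\frac{x_{i+1}y_i}{x_{i+1}+2\beta'}.$$

The floor implies $u_2\le y_{i+1}$, which extends the bound to larger weights. A mixture attains $(0,y_{i+1})$.

We have $y_i/2\le y_{i+1}\le y_i$ and $h_{i+1}-\ell_{i+1}\ge(h_i-\ell_i)/9$. So $\beta$ and $\beta'$ range over uniformly bounded intervals of length at least $2^{-O(i+1)}$. Choose them as dyadic rationals with $O(i+1)$ bits whose numerators are not divisible by $3$.

Let $\nu$ denote the $3$-adic valuation. Initially $\nu(x_0)=\nu(y_0)=1$. By induction, both displayed denominators have valuation zero, so

$$\nu(x_{i+1})=\nu(x_i)+\nu(y_i),\qquad \nu(y_{i+1})=\nu(x_{i+1})+\nu(y_i).$$

The leader's optimal value from $X_n$ is $x_n>0$, and its numerator in lowest terms is divisible by $3^{2^n}$. ∎

## Appendix B: Proof of Lemma 2

We use the linear programming argument for Markov decision processes; see [21].

**Part (a).** For a proper policy $\sigma$, the matrix $(I-P_\sigma)^{-1}$ exists and is nonnegative. The difference between $v$ and the value vector of $\sigma$ equals $(I-P_\sigma)^{-1}(v-r_\sigma-P_\sigma v)$. This proves the inequality and the condition for equality.

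Now maximize $\sum_a r(a)y(a)$ subject to $y\ge0$ and

$$\sum_{a\in A(s)}y(a)-\sum_{a\in A}y(a)P(a,s)=1\qquad(s\in S).$$

The expected action counts of a proper policy, summed over all initial states, are feasible.

The objective is bounded. In a transient process, every feasible $y$ is the vector of such counts for the policy proportional to $y$, and these counts are uniformly bounded. In the other kind of regular process, summing the constraints shows that the exits have total weight $|S|$, and only exits carry rewards.

A basic optimal solution has at most $|S|$ positive entries, and at least one in each state. So it defines a pure policy. This policy is proper: summing the constraints over a closed class that never stops would equate a nonpositive number with the size of the class.

The dual constraints are (1). By complementary slackness, the policy attains an optimal dual solution. Every solution of (1) dominates the value of this policy, so that solution is the least one.

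**Part (b).** By (a), $V_s(\lambda)$ is the maximum of $x_1^\sigma(s)+\lambda x_2^\sigma(s)$ over the pure proper policies.

Keep only the actions that are tight at $V(\lambda)$. The resulting process is regular, and its proper policies are exactly the $\lambda$-optimal ones. Apply (a) to it with reward $r_2$ to obtain $\sigma^+$. This policy maximizes $x_2^\sigma$ at all states simultaneously.

For small $\varepsilon>0$, the vector $V(\lambda)+\varepsilon x_2^{\sigma^+}$ satisfies (1) at weight $\lambda+\varepsilon$. For tight actions this follows from the choice of $\sigma^+$, and for the others from their slack. Hence $\sigma^+$ is $(\lambda+\varepsilon)$-optimal, and $x_2^{\sigma^+}$ is the right derivative. Using the reward $-r_2$ gives $\sigma^-$ in the same way. ∎
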